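# Universal Instability and Weak-Gain Stability of Exact Parity–Time-Symmetric Solitons in Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every exact Hermite-Gaussian soliton of a harmonically trapped attractive condensate is unstable once the gain/loss amplitude $w$ is large. A number of modes proportional to $w$ then grow at rates of order $w^2$, which we bound explicitly from both sides. Without interaction the growth rate is at most of order $w$. The theorem extends to general traps whenever the ratio of interaction energy to squared flow velocity is a constant above $1/8$. For weak gain/loss we reduce the stability of each $\mathcal{PT}$-symmetric soliton of the family to a finite rational test that is never marginal. The single-peak and three-peak solitons are stable in this regime, although the small three-peak state is unstable without gain and loss.

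---

A Hamiltonian invariant under the product of parity ($\mathcal P$) and time reversal ($\mathcal T$) can have a real spectrum without being Hermitian [1]. When gain and loss become too strong, its eigenvalues may leave the real axis in conjugate pairs. This transition has been observed in optical couplers [2]. Nonlinear $\mathcal{PT}$-symmetric media also support solitons [3], whose stability is a separate question from the reality of the linear spectrum [4].

For Bose-Einstein condensates (BECs), Yan, Xiong and Liu [5] found exact solitons of every even order $n$ in a harmonic trap with Hermite-Gaussian gain and loss. Their simulations for $n=0,2$ indicated stability at small gain and instability at larger gain, and they asked whether this behavior is universal. Yan, Wen and Konotop [6] extended the family to inhomogeneous nonlinearities and computed stability boundaries for $n=0,2$; see also [7]. Zezyulin and co-workers analyzed the resonances of small excited states in the real trap [8] and their stabilization by a gain/loss profile linear in the coordinate [9]. Chernyavsky and Pelinovsky [10] proved a necessary condition for the onset of instability. To our knowledge, the stability results for the solitons of [5,6] have remained numerical and confined to the lowest orders.

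In this Letter, we prove that the instability occurs for every $n$, and in a much wider class of potentials. We also give a complete criterion for weak gain/loss. The large-gain mechanism is absolute instability [11] of the flow from the gain region to the loss region. Its connection with global modes is known from the WKB theory of open flows [12]. Our proof avoids WKB matching by showing that a singularity of a phase-space integral forces eigenvalues to exist. Sjöstrand [13] used this principle for scattering resonances.

We consider the dimensionless Gross-Pitaevskii equation

$$
i\psi_t=\left[-\tfrac12\partial_z^2+v_R(z)+iv_I(z)+g|\psi|^2\right]\psi . \tag{1}
$$

Let $h_n=H_n(z)e^{-z^2/2}$, where $H_n$ is the Hermite polynomial. We scale the trap frequency $\omega$ to one, so that the amplitude $w_0$ of [5] becomes $w=w_0/\sqrt\omega$. For constant $g<0$, the solitons of [5] are $\psi=\phi_ne^{-i(n+1/2)t}$, with

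$$
v_R=\frac{z^2}2,\qquad v_I=wh_n',\qquad 
\phi_n=\frac{\sqrt2\,w}{3\sqrt{|g|}}\,h_n\exp\Big(\frac{2iw}3\int_0^zh_n\Big). \tag{2}
$$

The potential is $\mathcal{PT}$ symmetric for even $n$.

These solutions belong to a larger class, obtained by the inverse construction used in [6]. Let $U$ be smooth, real, bounded below and polynomially bounded. Let $f$ be a real eigenfunction of $-\frac12\partial_z^2+U$ with eigenvalue $\mu$. Choose a smooth real $G$ such that $P=Gf$ and $B=Gf'$ are Schwartz functions, normalized by $\max|P|=1$. For $\varepsilon,\gamma>0$ put $p=\varepsilon P$ and $\theta=\int_0^zp$. Substitution shows that $\phi e^{-i\mu t}$ solves Eq. (1) when

$$
g=-G^2,\quad v_R=U+(\gamma-\tfrac12)p^2,\quad v_I=\varepsilon(B+\tfrac12P'),\quad 
\phi=\sqrt\gamma\,\varepsilon fe^{i\theta}. \tag{3}
$$

Here $p$ is the flow velocity, and $|g||\phi|^2=\gamma p^2$. The family (2) has

$$
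\gamma=\tfrac12,\qquad \varepsilon=\tfrac23|w|\,\|h_n\|_\infty .
$$

The single-well solitons of [6] also have $\gamma=\frac12$, with Gaussian $G$.

Set $\psi=(\phi+u)e^{-i\mu t}$ and $L=-\frac12\partial_z^2+U-\mu$. To first order, $\mathbf u=(u,\bar u)$ obeys $i\mathbf u_t=T\mathbf u$, where

$$
T=\begin{pmatrix}L+iv_I-(\gamma+\frac12)p^2&-\gamma p^2e^{2i\theta}\\[2pt]
\gamma p^2e^{-2i\theta}&-L+iv_I+(\gamma+\frac12)p^2\end{pmatrix}. \tag{4}
$$

An eigenvalue $\Omega$ of $T$ gives a mode proportional to $e^{\lambda t}$, with $\lambda=-i\Omega$. We call the soliton *stable* if the spectrum of $T$ is real, and *unstable* otherwise. Modes are counted with algebraic multiplicity.

For $\gamma>1/8$ define

$$
x_\pm=\frac{-3\pm i\sqrt{8\gamma-1}}4,\qquad 
\kappa(\gamma)=\Big|\operatorname{Re}\sqrt{4x_+^3(1+x_+)}\Big| . \tag{5}
$$

In particular, $\kappa(\frac12)=\frac12\,3^{3/4}\sin\frac\pi{12}=0.2949\ldots$

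**Theorem 1 (strong gain/loss).** *Fix $U,f,G$ and $\gamma>1/8$. Then $\kappa>0$. For each $\delta\in(0,\kappa)$ there are $c,C>0$ such that, for all sufficiently large $\varepsilon$, the number of modes of the soliton (3) with*

$$
\operatorname{Re}\lambda>(\kappa-\delta)\varepsilon^2
$$

*lies between $c\varepsilon$ and $C\varepsilon$. Every mode satisfies $\operatorname{Re}\lambda\le\gamma\varepsilon^2+\|v_I\|_\infty$.*

Thus, for every $n$ and all sufficiently large $|w|$, the largest growth rate of $\phi_n$ obeys

$$
0.131\,\|h_n\|_\infty^2w^2\le\max\operatorname{Re}\lambda\le0.223\,\|h_n\|_\infty^2w^2 . \tag{6}
$$

With $g=0$ in the same potential, no growth rate exceeds $|w|\,\|h_n'\|_\infty$. The fast instability is therefore caused by the mean field.

For the opposite regime, let $e_m=h_m/\|h_m\|_2$ and define

$$
I_m=\int h_n^2e_m^2,\qquad 
S_m=\sum_{j\ne m}\frac{\big(\int e_jh_n'e_m\big)^2}{j-m},\qquad 
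\delta_m=\tfrac94S_m-I_m,
$$

$$
C_k=\int h_n^2e_{n+k}e_{n-k},\qquad 
D_k=(\delta_{n+k}+\delta_{n-k})^2-C_k^2\qquad(1\le k\le n). \tag{7}
$$

**Theorem 2 (weak gain/loss).** *The soliton $\phi_0$ is stable for $0<|w|\le\frac12$. For every even $n\ge2$, the $D_k$ are nonzero rational numbers, computable in finitely many steps. There is $w_n>0$ such that, throughout $0<|w|<w_n$, the soliton $\phi_n$ is stable if all $D_k>0$ and unstable otherwise. For $n=2$ it is stable.*

Together, the theorems show that $\phi_0$ and $\phi_2$ first lose stability at a finite, nonzero gain.

**Proof of Theorem 1.** We study a determinant whose zeros are the unstable eigenvalues. We compute its limit far from the imaginary axis, and show that this limit cannot be continued through a certain point.

*(i) A priori bounds.* For an eigenvector $\mathbf u=(u_1,u_2)$, the imaginary part of $\langle\mathbf u,T\mathbf u\rangle$ gives

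$$
\operatorname{Re}\lambda\,\|\mathbf u\|^2\le\|v_I\|_\infty\|\mathbf u\|^2+2\gamma\varepsilon^2\|u_1\|\|u_2\| . \tag{8}
$$

This proves the upper bound on $\operatorname{Re}\lambda$.

Since $L$ is bounded below, pairing the second row of Eq. (4) with $u_2$ gives

$$
(\operatorname{Re}\Omega-C\varepsilon^2)\|u_2\|\le\gamma\varepsilon^2\|u_1\| .
$$

The first row gives the corresponding bound on $u_1$, with $-\operatorname{Re}\Omega$ in place of $\operatorname{Re}\Omega$. Put $\Lambda=\lambda/\varepsilon^2$ and recall that $\|v_I\|_\infty=O(\varepsilon)$. By Eq. (8), the eigenvalues with $\operatorname{Re}\Lambda\ge\Lambda_0>0$ stay in a fixed compact set as $\varepsilon\to\infty$.

*(ii) The determinant.* Write $u=e^{i\theta}(a+ib)$ and $\mathcal D=\varepsilon(P\partial_z-B)$. The linearized equation becomes

$$
a_t=Lb-\mathcal Da,\qquad b_t=-(L-2\gamma p^2)a-\mathcal Db .
$$

Its generator, divided by $\varepsilon^2$, is $\mathcal A=\varepsilon^{-2}JL+Q$, where

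$$
Q=-\varepsilon^{-1}(P\partial_z-B)+2\gamma P^2E,\qquad 
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad E=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
$$

The operator $JL$ is skew-adjoint. For $\operatorname{Re}\Lambda>0$ we can therefore set

$$
R=(\Lambda-\varepsilon^{-2}JL)^{-1},\qquad K=-QR,
$$

and then $\|R\|\le1/\operatorname{Re}\Lambda$ and $\Lambda-\mathcal A=(1+K)R^{-1}$.

Let $R_0$ be the Fourier multiplier with symbol $(\Lambda-J\xi^2/2)^{-1}$, where $\xi$ stands for $-i\varepsilon^{-1}\partial_z$. The resolvent identity reads

$$
R=R_0+\varepsilon^{-2}R_0J(U-\mu)R .
$$

The kernels of $R_0$ and $\varepsilon^{-1}\partial_zR_0$ are bounded by $C\varepsilon e^{-c\varepsilon|z-z'|}$, locally uniformly in $\Lambda$. The coefficients of $Q$ are Schwartz functions. Hence $QR_0$, $QR_0J(U-\mu)$ and $BR_0$ have Hilbert-Schmidt norms $O(\varepsilon^{1/2})$. It follows that

$$
\|K\|_{\rm HS}^2\le C\varepsilon,\qquad \|K-K_1\|_{\rm HS}\le C\varepsilon^{-1/2}, \tag{9}
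$$

where $K_1=(\varepsilon^{-1}P\partial_z-2\gamma P^2E)R_0$.

The regularized determinant $d(\Lambda)=\det_2(1+K)$ is holomorphic for $\operatorname{Re}\Lambda>0$. It satisfies $|d|\le\exp(\frac12\|K\|_{\rm HS}^2)$ [14]. Its logarithmic derivative is

$$
d'/d=\operatorname{tr}\big[(\Lambda-\mathcal A)^{-1}-R-RQR\big].
$$

Taking residues shows that the zeros of $d$ are the eigenvalues of $\mathcal A$, with their algebraic multiplicities. The functions

$$
\ell_\varepsilon=\varepsilon^{-1}\log|d|
$$

are thus subharmonic and, by Eq. (9), locally bounded above uniformly in $\varepsilon$.

*(iii) The limit for large $\Lambda$.* The symbol of $K_1$ is

$$
M(z,\xi)=(i\xi P-2\gamma P^2E)(\Lambda-J\xi^2/2)^{-1}.
$$

Fix a small disc $\mathbb D$ around a large positive number. Choose it so far to the right that $\|M\|$ and $\|K_1\|$ are at most $1/4$ on $\mathbb D$ for all $\varepsilon$. For large $\varepsilon$ we then have on $\mathbb D$

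$$
\log d=\sum_{m\ge2}\frac{(-1)^{m+1}}m\operatorname{tr}K^m,\qquad 
|\operatorname{tr}K^m|\le C\varepsilon\,2^{-m}.
$$

By Eq. (9), $\varepsilon^{-1}(\operatorname{tr}K^m-\operatorname{tr}K_1^m)\to0$ for each $m\ge2$.

For Schwartz functions $\alpha_j$, functions $\beta_j\in L^2\cap L^\infty$ and $m\ge2$,

$$
\varepsilon^{-1}\operatorname{tr}\prod_{j=1}^m\alpha_j(z)\beta_j(-i\varepsilon^{-1}\partial_z)
\longrightarrow\frac1{2\pi}\int\prod_j\alpha_j\,dz\int\prod_j\beta_j\,d\xi .
$$

Indeed, in Fourier variables the left side equals

$$
(2\pi)^{-m}\int_{\sum k_j=0}\prod_j\hat\alpha_j(k_j)\int\prod_j\beta_j(\xi+s_j/\varepsilon)\,d\xi\,dk,
$$

where the $s_j$ are partial sums of the $k_j$. The inner integral is bounded by $\prod_j\|\beta_j\|_{L^m}$, and it converges because translations are continuous in $L^m$. Dominated convergence gives the stated limit.

Summing over $m$, we obtain, boundedly on $\mathbb D$,

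$$
\varepsilon^{-1}\log d\to F(\Lambda)=\frac1{2\pi}\iint\big[\log\det(1+M)-\operatorname{tr}M\big]\,d\xi\,dz . \tag{10}
$$

*(iv) Evaluation of $F$.* Take $\Lambda\in\mathbb D$ real. With $s=i\xi$,

$$
\det(1+M)=\frac{s^4+4(1+\gamma)P^2s^2+8\Lambda Ps+4\Lambda^2}{s^4+4\Lambda^2}.
$$

The bound $\|M\|\le1/4$ persists as $P$ is decreased to zero, so no root of the numerator crosses the imaginary axis during this deformation. The numerator therefore has two roots in each half-plane. Let $2\sigma>0$ be the sum of the two on the right, and factor the numerator as

$$
(s^2-2\sigma s+c_1)(s^2+2\sigma s+c_2).
$$

Comparing coefficients gives

$$
c_1+c_2=4\sigma^2+4(1+\gamma)P^2,\qquad c_1-c_2=4\Lambda P/\sigma,\qquad c_1c_2=4\Lambda^2 .
$$

For $P\ne0$, eliminate $c_1,c_2$ and put $x=\sigma^2/P^2$. The result is

$$
\Big(\frac\Lambda{P^2}\Big)^2=Y(x):=\frac{x(x+1+\gamma)^2}{x+1},\qquad 
\frac{Y'}Y=\frac{2x^2+3x+1+\gamma}{x(x+1)(x+1+\gamma)} . \tag{11}
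$$

Thus $Y$ is an increasing bijection of $(0,\infty)$. For $\zeta>0$, let $X(\zeta)$ be the positive root of $Y(x)=\zeta^2$, and let $\rho=\sqrt X$. Then $\sigma=|P|\rho(\Lambda/P^2)$.

The imaginary part of the integrand in Eq. (10) is odd in $\xi$. For the real part we use

$$
\lim_{N\to\infty}\int_{-N}^N\log\frac{|i\xi-s|}{|\xi|}\,d\xi=\pi|\operatorname{Re}s|,\qquad 
\operatorname{Re}\operatorname{tr}M=-\frac{\gamma P^2\xi^2}{\Lambda^2+\xi^4/4}.
$$

This yields

$$
F(\Lambda)=\int\Big[2|P|\,\rho\Big(\frac\Lambda{P^2}\Big)-2\sqrt\Lambda+\frac{\gamma P^2}{\sqrt\Lambda}\Big]dz, \tag{12}
$$

with the integrand set to zero where $P=0$.

*(v) The singularity of $F$.* By Eq. (11), the finite critical points of $Y$ are $-1-\gamma$ and $x_\pm$, all of them simple. The critical values are $0$ and $Y(x_\pm)=4x_\pm^3(1+x_\pm)$. The latter two are not real, since otherwise the cubic equation $Y(x)=Y(x_+)$ would have two distinct double roots. Hence $\kappa>0$. The cubic $Y(x)=\zeta^2$ has multiple roots in $\operatorname{Re}\zeta>0$ only at two conjugate points $\zeta_*,\bar\zeta_*$, whose real part is $\kappa$.

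It follows that $X$ and $\rho$ extend holomorphically to $\operatorname{Re}\zeta>\kappa$. At infinity $X=\zeta+O(1)$, so $\rho=\sqrt\zeta+O(|\zeta|^{-1/2})$. Because $P^2\le1$, the integrand of Eq. (12) is holomorphic for $\operatorname{Re}\Lambda>\kappa$ and is $O(P^2)$ locally uniformly. So Eq. (12) continues $F$ to this half-plane.

We claim that $X$ is one of the two roots that merge at $\zeta_*$. Suppose it is not. Then $X$ is regular at $\zeta_*$ and, by conjugation, at $\bar\zeta_*$, so it extends to $\operatorname{Re}\zeta>0$. As a function of $\zeta^2$ it is then holomorphic off $(-\infty,0]$. Near zero it is the simple root $X\sim\zeta^2/(1+\gamma)^2$, which is single-valued. Its boundary values on the negative axis therefore agree near zero. They agree along the whole axis because the roots are simple there. Thus $X$ is an entire function of $\zeta^2$ with $|X|\le C(1+|\zeta^2|^{1/2})$. By Liouville's theorem it is constant, which is false.

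Consequently, for $\tau>1$ close to $1$ there is a convergent expansion

$$
\rho(\tau\zeta_*)=\rho_0+\rho_1(\tau-1)^{1/2}+\rho_2(\tau-1)+\cdots,\qquad\rho_1\ne0 .
$$

Split Eq. (12) into the bounded set $Z=\{z:P^2>1-\eta\}$ and its complement. The complement contributes a function holomorphic near $\zeta_*$. For small fixed $\eta$ and $\tau\downarrow1$,

$$
\frac{d^2}{d\tau^2}F(\tau\zeta_*)=-\frac{\rho_1}2\int_Z\frac{1+\mathcal E(z,\tau)}{(\tau-P^2)^{3/2}}\,dz+O(1),
\qquad|\mathcal E|\le\tfrac12 .
$$

Near a maximum $z_0$ of $P^2$ we have $1-P^2\le C(z-z_0)^2$, so the integral diverges as $\tau\downarrow1$. Therefore $F$ has no holomorphic continuation through $\zeta_*$.

*(vi) Counting modes.* We use the following compactness theorem [15]. A sequence of subharmonic functions on a connected domain that is locally uniformly bounded above either tends locally uniformly to $-\infty$ or has a subsequence converging in $L^1_{\rm loc}$.

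Equation (10) excludes the first alternative for $\ell_\varepsilon$. Moreover, $\Delta\ell_\varepsilon$ is $2\pi/\varepsilon$ times the counting measure of the eigenvalues. Every sequence of these measures thus has a locally bounded subsequence. Together with (i), this gives the upper bound $C\varepsilon$.

Suppose that, along some sequence $\varepsilon\to\infty$, the half-plane $\Pi=\{\operatorname{Re}\Lambda>\kappa-\delta\}$ contains $o(\varepsilon)$ eigenvalues. A subsequential limit of $\ell_\varepsilon$ then has zero Laplacian in $\Pi$, so it is the real part of a function holomorphic in $\Pi$. This limit equals $\operatorname{Re}F$ on $\mathbb D$. Hence $F$ continues holomorphically to $\Pi$, which contains $\zeta_*$. This contradicts (v) and proves the lower bound $c\varepsilon$. ∎

The condition $\gamma>1/8$ has a simple meaning. Modulational instability spreads through a uniform attractive condensate at the speed $2\sqrt{2|g|}\,|\phi|$ [16]. The condition says that the flow is too slow to carry this growing region away.

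The instability can occur even when the linear spectrum is real. Take $U=-\operatorname{sech}^2z$, $f=\operatorname{sech}z$ and $G=1$. Then Eq. (3) gives the Scarf II solitons of [3], with $W_0=3\varepsilon$ and $V_0=2+(1-2\gamma)\varepsilon^2$ in the notation used there. The linear spectrum is real for $|W_0|\le V_0+\frac14$ [17]. For $\frac18<\gamma<\frac12$ and large $\varepsilon$ this inequality holds, yet Theorem 1 applies.

We now turn to weak gain and loss, first for the single-peak soliton and then for the multi-peak ones.

**Proof of Theorem 2.** For even $n$, the operator $T$ commutes with $\mathbf u(z)\mapsto\bar{\mathbf u}(-z)$ and anticommutes with $(u_1,u_2)\mapsto(\bar u_2,\bar u_1)$. Its spectrum is therefore invariant under $\Omega\mapsto\bar\Omega$ and $\Omega\mapsto-\Omega$, including multiplicities (cf. [10]).

At $w=0$ it reduces to the self-adjoint operator $T_0=\operatorname{diag}(L,-L)$. The eigenvalues of $T_0$ are the integers $k$, double for $|k|\le n$ and simple otherwise. If $\|T-T_0\|<\frac12$, the spectrum of $T$ lies in the discs $|\Omega-k|<\frac12$, and each disc keeps its total multiplicity.

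A disc with one eigenvalue contains a real one, by conjugation symmetry. The central disc contains $0$, with eigenvector $(\phi_n,-\bar\phi_n)$. Its second eigenvalue also vanishes, by the symmetry $\Omega\mapsto-\Omega$.

For $n=0$ this accounts for all the discs. Moreover,

$$
\|T-T_0\|\le e^{-1/2}|w|+\tfrac23w^2<\tfrac12\qquad\text{for }|w|\le\tfrac12,
$$

which proves the first assertion.

For $n\ge2$ it remains to treat $1\le k\le n$, where the unperturbed eigenvectors are $(e_{n+k},0)$ and $(0,e_{n-k})$. This reduction to resonant pairs follows [8,9]. With $\eta=2w/3$, we have in operator norm

$$
T=T_0+\tfrac{3i}2\eta\,h_n'+\eta^2h_n^2\begin{pmatrix}-1&-\frac12\\ \frac12&1\end{pmatrix}+O(\eta^3).
$$

The first-order term vanishes on the eigenspace because $h_n'$ is odd. By second-order degenerate perturbation theory [18], the two eigenvalues near $k$ are those of a matrix

$$
k+\eta^2\begin{pmatrix}\delta_{n+k}&-C_k/2\\ C_k/2&-\delta_{n-k}\end{pmatrix}+O(\eta^3).
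$$

The coefficient of $\eta^2$ has discriminant $D_k$. If $D_k<0$, the two eigenvalues are nonreal for small $\eta\ne0$. If $D_k>0$, they have different real parts, and conjugation symmetry forces both to be real.

To evaluate $S_m$ we use the method of Dalgarno and Lewis [19]. Put

$$
y=2z,\qquad q_m(y)=H_m(y/2),\qquad \nu_m=2^mm!,\qquad r=2q_n'-\tfrac12yq_n .
$$

Primes on polynomials now denote $d/dy$, and $\langle\cdot\rangle$ is the standard Gaussian average in $y$. The function

$$
\chi=\Phi(y)e^{-z^2}+c\,h_m(z)\int_0^ze^{-s^2/2}ds
$$

solves $(L+n-m)\chi=h_n'h_m$ exactly when

$$
-2\Phi''+2y\Phi'+\big(\tfrac12-m-\tfrac38y^2\big)\Phi+c\big(\tfrac34yq_m-2q_m'\big)=rq_m . \tag{13}
$$

Let $\Phi$ be a polynomial of degree at most $n+m-1$, with parity opposite to that of $q_m$. Then Eq. (13) is a square linear system with rational coefficients for $(\Phi,c)$.

This system is nonsingular. A solution of the homogeneous system gives a square-integrable $\chi$ that is proportional to $h_m$ but has the opposite parity. So $\chi=0$. The two terms in $\chi$ decay at different rates, hence $c=0$ and $\Phi=0$.

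Let $\Theta$ be the even polynomial that satisfies $2\Theta'-\frac32y\Theta=rq_m^2$; it is found by back substitution. We have $S_m=\|h_m\|_2^{-2}\int h_n'h_m\chi$. One integration by parts, together with the definitions (7), gives

$$
\sqrt2S_m=\frac{\langle rq_m\Phi\rangle-c\langle\Theta\rangle}{\nu_m},\quad 
\sqrt2I_m=\frac{\langle q_n^2q_m^2\rangle}{\nu_m},\quad 
\sqrt2C_k=\frac{\langle q_n^2q_{n+k}q_{n-k}\rangle}{\sqrt{\nu_{n+k}\nu_{n-k}}} . \tag{14}
$$

Thus $\sqrt2\,\delta_m$ and $D_k$ are rational.

Next, $C_k>0$. The product $H_{n+k}H_{n-k}$ is a nonnegative combination of the $H_{2l}$ with $l\le n$. For these $l$ [20],

$$
\int e^{-2z^2}H_n^2H_{2l}\,dz=\pi^{-1}2^{n+l-1/2}\,\Gamma(l+\tfrac12)^2\,\Gamma(n-l+\tfrac12)>0 .
$$

By Eq. (14), $\sqrt2C_k$ is therefore a nonzero rational multiple of $\sqrt{(n-k+1)\cdots(n+k)}$. A product of two or more consecutive positive integers is never a square [21]. So $\sqrt2C_k$ is irrational, whereas $\sqrt2(\delta_{n+k}+\delta_{n-k})$ is rational. This proves $D_k\ne0$.

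For $n=2$ we have $r=5y-y^3/2$, and Eqs. (13) and (14) give the following values. The last column is rounded.

| $m$ | $\Phi$ | $c$ | $\langle rq_m\Phi\rangle$ | $\langle\Theta\rangle$ | $\sqrt2I_m$ | $\sqrt2\delta_m$ |
|---|---|---|---|---|---|---|
| 0 | $\frac43y$ | $\frac{20}9$ | $\frac{14}3$ | $-\frac{19}9$ | $3$ | $18.06$ |
| 1 | $\frac43y^2-\frac{112}{27}$ | $-\frac{44}{27}$ | $-\frac{122}{27}$ | $-\frac{127}{27}$ | $\frac72$ | $-17.21$ |
| 3 | $\frac43y^4-\frac{776}{243}y^2+\frac{416}{243}$ | $-\frac{172}{243}$ | $-\frac{1654}{27}$ | $\frac{2393}{81}$ | $\frac{51}{16}$ | $-5.08$ |
| 4 | $\frac43y^5-\frac{5008}{729}y^3+\frac{1936}{729}y$ | $-\frac{236}{729}$ | $-\frac{73346}{243}$ | $\frac{55919}{243}$ | $\frac{329}{128}$ | $-3.90$ |

Hence

$$
\sqrt2\,|\delta_1+\delta_3|>22>\frac{15}{\sqrt{96}}=\sqrt2C_1,\qquad 
\sqrt2\,|\delta_0+\delta_4|>14>\frac9{\sqrt{384}}=\sqrt2C_2 .
$$

Both discriminants are positive. ∎

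Without gain and loss, the small-amplitude state with $n=2$ is unstable [8]. The stability of $\phi_2$ comes from the shifts $S_m$, which are of the same order $w^2$ as the mean field and detune the resonance.

The disc argument also shows that the *linear* spectrum is real whenever $|w|\,\|h_n'\|_\infty<\frac12$. Since $\|h_2'\|_\infty=4\sqrt2\,e^{-1/4}$, this covers $|w|\le0.113$ for $n=2$. The linear threshold $2\times10^{-5}$ reported in [5] must therefore be corrected. In particular, the soliton simulated there at $w=0.1$ lies in the unbroken linear phase.

Finally, we show that the strong-gain instability persists in the full equation. Let $\mathcal X=\{u\in H^2:z^2u\in L^2\}$.

**Corollary.** *For every $n$ and all sufficiently large $|w|$, there is $d_0>0$ with the following property. Initial data arbitrarily close to $\phi_n$ in $\mathcal X$ evolve under Eq. (1) to $L^2$ distance at least $d_0$ from the orbit $\{e^{i\alpha}\phi_n:\alpha\in\mathbb R\}$.*

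*Proof.* We use the standard Duhamel argument. As in Eq. (8), the linearized flow is bounded in $L^2$ by $e^{\nu t}$, where $\nu=\varepsilon^2/2+O(\varepsilon)$. The domain of its generator is $\mathcal X$, so it is bounded by $Ce^{\nu t}$ in $\mathcal X$. Since $\kappa(\frac12)>\frac14$, Theorem 1 supplies a mode with $\beta=\operatorname{Re}\lambda>\nu/2$.

Let $u_*(t)$ be a nonzero solution of the linearized equation in the real span of this mode and its conjugate. Then $e^{-\beta t}u_*(t)$ is periodic or constant. Its invariant subspace does not contain the zero mode $i\phi_n$, so it stays a positive distance from $\mathbb R\,i\phi_n$.

Because $\mathcal X$ is an algebra, the nonlinear remainder is locally Lipschitz and of size $O(\|u\|_{\mathcal X}^2)$. Take $u(0)=su_*(0)$. Duhamel's formula, the inequality $2\beta>\nu$ and a continuity argument give

$$
\|u(t)-su_*(t)\|_{\mathcal X}\le Cs^2e^{2\beta t}\qquad\text{while }se^{\beta t}\le\eta_0,
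$$

where $\eta_0$ is small and independent of $s$. When $se^{\beta t}=\eta_0$, the distance from the orbit is at least $c\eta_0-C\eta_0^2$. This is positive for small $\eta_0$, and $s$ can be taken arbitrarily small. ∎

The two regimes have distinct experimental signatures. At weak gain, the three-peak state lacks the growing mode that it has in the conservative trap. At strong gain, the growth rate scales as the square of the gain amplitude, with bounds independent of the longitudinal trap frequency. These predictions hold as long as the one-dimensional mean-field description (1) remains valid.

In summary, every exact Hermite-Gaussian soliton is spectrally and nonlinearly unstable at strong gain and loss. The spectral instability extends to the whole class (3) with $\gamma>1/8$. At weak gain, the spectral stability of each even-order soliton is decided by a finite rational test, and the solitons with $n=0$ and $n=2$ are stable. We have not determined the exact thresholds, the outcome of the test for $n\ge4$, or whether the lower constant $\kappa$ is the exact asymptotic growth rate.

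---

[1] C. M. Bender and S. Boettcher, Phys. Rev. Lett. **80**, 5243 (1998).

[2] A. Guo *et al.*, Phys. Rev. Lett. **103**, 093902 (2009); C. E. Rüter *et al.*, Nat. Phys. **6**, 192 (2010).

[3] Z. H. Musslimani, K. G. Makris, R. El-Ganainy, and D. N. Christodoulides, Phys. Rev. Lett. **100**, 030402 (2008).

[4] V. V. Konotop, J. Yang, and D. A. Zezyulin, Rev. Mod. Phys. **88**, 035002 (2016).

[5] Z. Yan, B. Xiong, and W. M. Liu, arXiv:1009.4023.

[6] Z. Yan, Z. Wen, and V. V. Konotop, Phys. Rev. A **92**, 023821 (2015).

[7] Z. Yan, Y. Chen, and Z. Wen, arXiv:1704.03107.

[8] D. A. Zezyulin, G. L. Alfimov, V. V. Konotop, and V. M. Pérez-García, Phys. Rev. A **78**, 013606 (2008).

[9] D. A. Zezyulin and V. V. Konotop, Phys. Rev. A **85**, 043840 (2012); arXiv:1506.08756.

[10] A. Chernyavsky and D. E. Pelinovsky, Physica D **371**, 48 (2018).

[11] R. J. Briggs, *Electron-Stream Interaction with Plasmas* (MIT Press, 1964).

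[12] J.-M. Chomaz, P. Huerre, and L. G. Redekopp, Stud. Appl. Math. **84**, 119 (1991).

[13] J. Sjöstrand, *A trace formula for resonances and application to semi-classical Schrödinger operators*, Séminaire Équations aux Dérivées Partielles (1996–1997), Exp. 2.

[14] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Chap. 9.

[15] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Theorem 4.1.9.

[16] G. Biondini and D. Mantzavinos, Phys. Rev. Lett. **116**, 043902 (2016).

[17] Z. Ahmed, Phys. Lett. A **282**, 343 (2001).

[18] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chaps. II and VII.

[19] A. Dalgarno and J. T. Lewis, Proc. R. Soc. A **233**, 70 (1955).

[20] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, formula 7.375.1.

[21] P. Erdős, J. London Math. Soc. **14**, 194 (1939).
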